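\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem*{prob}{Problem}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Broucke--H\'enon orbit]{The Broucke--H\'enon orbit of the planar Newtonian three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Broucke--H\'enon orbit of the three-body problem, one mass winds once around each of the other two, while those two do not wind around each other. We prove that such an orbit exists as a collision-free action minimizer whenever $m_1=m_2\le m_3$, and that its action is strictly smaller than that of Schubart's collision orbit. This solves an existence problem posed by Venturelli in 2003 and decides an alternative left open by Kuang, Ouyang, Xie and Yan.
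\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Along a collision-free periodic motion of three point masses in the plane, each side of the triangle makes a whole number of turns. These numbers $(k_{13},k_{12},k_{23})$ form the \emph{homology class} of the motion. In 1896 Poincar\'e \cite{Po} proposed to find periodic solutions by minimizing the action in such a class. He also saw the difficulty: for the Newtonian potential a collision has finite action, so the minimum may lie on the boundary of the class (see \cite{C05}).

When none of the three numbers is zero, the outcome is known. In the classes $\pm(1,1,1)$ the minimizers are Lagrange's equilateral solutions (\cite{Ve01}, \cite{ZZ}), and in the other classes they have collisions \cite{Ve01}. The simplest remaining class is $(1,0,1)$. For equal masses, Broucke \cite{Br} and H\'enon \cite{He} found numerically a solution in this class which is symmetric about two perpendicular axes. It is called the \emph{Broucke--H\'enon orbit}. At the 2003 AIM workshop on variational methods in celestial mechanics, Venturelli raised the following (see \cite{AIM} and \cite[Section 1]{KOXY}).

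\begin{prob}
Prove that the Broucke--H\'enon orbit exists. Is it an action minimizer?
\end{prob}

As he pointed out, there is a competitor on the boundary of the class. This is the collinear \emph{Schubart orbit} \cite{Sc}, in which the middle body collides alternately with the outer two. Its existence was proved in \cite{Mo}, \cite{Ve08} and \cite{Sh11}. It resists both of the usual ways of excluding collisions.

\begin{itemize}
\item \textbf{Local deformation} (\cite{Ma}, \cite{C02}, \cite{FT}). To enter the class from the Schubart orbit, each colliding pair has to make a full turn. By Gordon's theorem \cite{Go}, a full turn gains nothing in the Kepler problem.
\item \textbf{Level estimate} (\cite{CM}, \cite{Ch}, \cite{CL}). This method has produced the related retrograde orbits; see also \cite{KY}. Here, however, the two orbits have almost the same action for equal masses, so an estimate that is not sharp is of little use.
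\end{itemize}

To our knowledge the best result so far is due to Kuang, Ouyang, Xie and Yan \cite{KOXY}. They set up a minimization problem with the symmetries of the Broucke--H\'enon orbit. They proved that a minimizer is either the Schubart orbit or collision-free, and in the second case they call it the Broucke--H\'enon orbit, as we shall. They left the alternative undecided, and their numerical values suggested that the Schubart orbit wins. We prove the opposite.

\begin{main}
Assume $m_1=m_2\le m_3$. In the closure of the homology class $(1,0,1)$, consider the loops with the symmetry \eqref{g} below, or those with both symmetries \eqref{g} and \eqref{h}. In each case the action attains its minimum, and every minimizer is a collision-free periodic solution of class $(1,0,1)$, with action strictly smaller than that of the Schubart orbit. In particular the Broucke--H\'enon orbit exists, and the Schubart orbit is not even a local minimizer.
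\end{main}

The proof uses no computer assistance. We do not prove that the minimizer is unique. Nor do we prove that it remains a minimizer when all symmetry is dropped, and that form of Venturelli's question stays open.

From now on $m_1=m_2=1$ and $m_3=m\ge1$. The positions $z=(z_1,z_2,z_3)\in\cc^3$ always satisfy $z_1+z_2+mz_3=0$. We denote the sides of the triangle by
$$a=z_2-z_1,\qquad b=z_3-z_1,\qquad c=z_2-z_3,$$
so that $a=b+c$. Put $M=m+2$. Newton's equations
\begin{equation}\label{newton}
\ddot z_j=-\sum_{k\ne j}m_k\frac{z_j-z_k}{|z_j-z_k|^3},\qquad j=1,2,3,
\end{equation}
come from the Lagrangian $L=K+U$, where
\begin{equation}\label{KU}
K=\frac{|\dot a|^2+m|\dot b|^2+m|\dot c|^2}{2M},\qquad U=\frac1{|a|}+\frac m{|b|}+\frac m{|c|}.
\end{equation}
By scaling we may take the period to be $2$. Let $\Lambda$ be the space of $H^1$ loops with
\begin{equation}\label{g}
(z_1,z_2,z_3)(t+1)=-(z_2,z_1,z_3)(t).
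\end{equation}
Equivalently, $b(t+1)=c(t)$ and $c(t+1)=b(t)$. On such a loop $a$ and $L$ have period $1$, and we set $\ac(z)=\int_0^1L\,dt$. Let $\Lambda^*\subset\Lambda$ consist of the loops which also satisfy
\begin{equation}\label{h}
z(-t)=\bar z(t).
\end{equation}
Restriction to $[0,1/2]$ identifies $\Lambda^*$ with the space of $H^1$ paths such that
\begin{equation}\label{ends}
z(0)\in\rr^3,\qquad z_1(1/2)=-\bar z_2(1/2).
\end{equation}
Finally, we weaken the homological condition to a closed one:
$$\Sigma=\{z\in\Lambda:\ 0\text{ lies on the segment }[c(t_1),c(t_2)]\text{ for some }t_1,t_2\}.$$

Our main tool is the \emph{monotone constraints}, which Yu \cite{Yu} introduced to construct simple choreographies. His idea is to reverse the backward parts of a motion. This costs no kinetic energy and moves all the bodies apart, so monotonicity may be imposed for free. Monotonicity then gives enough control to remove, by a global deformation, a collision that no local argument can remove.

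We impose such constraints on two sides of the triangle. They show that the least action of a collision loop in $\Sigma$ is exactly the action $\ac_S$ of the Schubart orbit. They also supply the estimates for a global deformation of that orbit, so that no action value has to be computed.

\begin{thm}\label{thm 1}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] Every $z\in\Sigma$ with a collision satisfies $\ac(z)\ge\ac_S$.
\item[(b)] For small $\ep>0$ there are collision-free loops $z^\ep\in\Lambda^*$ of class $(1,0,1)$ with $z^\ep_1(0)<z^\ep_2(0)<z^\ep_3(0)$ and $\ac(z^\ep)<\ac_S$. They converge uniformly to the Schubart orbit as $\ep\to0$.
\end{enumerate}
\end{thm}

We first deduce the \textbf{Main Theorem}.

\begin{proof}
Let $\Gamma$ be the set of loops in $\Lambda$ (respectively $\Lambda^*$) that are uniform limits of collision-free loops of class $(1,0,1)$. A loop $c$ of degree one meets two opposite rays, so $\Gamma\subset\Sigma$. On $\Sigma$ we have $|c(t)|\le\max_j|c(t)-c(t_j)|\le\int_0^2|\dot c|$, so $\ac$ is coercive. Since $\Gamma$ is sequentially weakly closed and $\ac$ is weakly lower semicontinuous, the minimum on $\Gamma$ is attained.

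By Theorem \ref{thm 1}(b) the minimum is less than $\ac_S$, so by (a) every minimizer is collision-free. It is therefore of class $(1,0,1)$ and is an interior point of $\Gamma$. By symmetric criticality \cite{Pa} it solves \eqref{newton}.

Finally, the loops $z^\ep$ converge weakly to the Schubart orbit and have smaller action. As $\int K$ and $\int U$ are both lower semicontinuous, $\int K$ converges, so the convergence holds in $H^1$. Hence the Schubart orbit is not a local minimizer in either topology.
\end{proof}

Section \ref{sec proof} contains the proof of Theorem \ref{thm 1}, apart from one inequality, which is proved in the Appendix. In Section \ref{sec add} we describe the minimizers with both symmetries and compare our result with \cite{KOXY}.

\textbf{Notations.}
\begin{itemize}
\item $n=1/m\in(0,1]$, $\ \mu=m/(m+1)$ and $\nu=M/(m+1)$.
\item $\langle x,y\rangle=\sum_jm_jx_jy_j$ for real configurations $x,y$.
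\item $f^\pm=\max\{\pm f,0\}$.
\end{itemize}

\section{Proof of Theorem \ref{thm 1}}\label{sec proof}

We identify a pair $(u,v)$ of real functions with the collinear path whose sides are $c=u$, $b=v$ and $a=s:=u+v$.

\begin{dfn}
A pair $(u,v)\in H^1([0,1],\rr^2)$ satisfies the \textbf{monotone constraints} if
$$u(0)=v(1)=0\quad\text{and}\quad\dot u\ge0\ge\dot v\ \text{ almost everywhere}.$$
We denote the set of these pairs by $\mm$, and put $\ac_S=\inf_{\mm}\ac$.
\end{dfn}

\begin{lm}\label{unfold}
Every planar $H^1$ path $z$ on $[0,1]$ with $c(0)=b(1)=0$ satisfies $\ac(z)\ge\ac_S$.
\end{lm}

\begin{proof}
Put $u(t)=\int_0^t|\dot c|$ and $v(t)=\int_t^1|\dot b|$. Then $(u,v)\in\mm$. No distance has decreased, because $u\ge|c|$, $v\ge|b|$ and hence $s\ge|a|$. No relative speed has increased, because $|\dot u|=|\dot c|$, $|\dot v|=|\dot b|$ and $|\dot s|=\big||\dot c|-|\dot b|\big|\le|\dot a|$. By \eqref{KU}, $\ac(u,v)\le\ac(z)$.
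\end{proof}

The next proposition recovers the Schubart orbit of \cite{Ve08} and \cite{Sh11}, in the form that we need.

\begin{prop}\label{schubart}
The action has a unique minimizer $(u,v)$ in $\mm$. It satisfies $v(t)=u(1-t)$, and $u>0$ on $(0,1]$. Let $x=(x_1,x_2,x_3)$ be the corresponding positions, and put $\al=\dot x_2$, $\beta=\dot x_1$. Then on $(0,1)$,
\begin{gather}
\al(t)=\int_t^1\Big(\frac m{u^2}+\frac1{s^2}\Big),\qquad \beta(t)=\int_0^t\Big(\frac m{v^2}+\frac1{s^2}\Big)=\al(1-t),\label{ab}\\
\dot u=(1+n)\al+n\beta,\qquad \dot v=-n\al-(1+n)\beta,\qquad \dot s=\al-\beta.\label{uv}
\end{gather}
The energy $E=K-U$ is constant and equals $-\ac_S/3$.
\end{prop}

\begin{proof}
The set $\mm$ is closed and convex. On it $\ac$ is coercive, lower semicontinuous, strictly convex, and finite at $(t^{2/3},(1-t)^{2/3})$. So there is a unique minimizer, and uniqueness gives $v(t)=u(1-t)$. If $u(t_0)=0$ with $t_0>0$, then monotonicity gives $u\equiv0$ on $[0,t_0]$, and the action is infinite.

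The center of mass condition gives \eqref{uv}, as well as
$$\al=\frac{(m+1)\dot u+\dot v}M=\frac{\partial L}{\partial\dot u},\qquad\beta=-\frac{\partial L}{\partial\dot v}.$$
By Lemma \ref{unfold}, variations need not respect monotonicity. We may therefore vary $u$ by any $C^1$ function $\phi$ that vanishes near $0$, and we get
$$\int_0^1\Big(\al\dot\phi-\Big(\frac m{u^2}+\frac1{s^2}\Big)\phi\Big)dt=0.$$
As $\phi(1)$ is free, this is the formula for $\al$. The formula for $\beta$ follows by symmetry. Thus $x$ solves \eqref{newton} on $(0,1)$, and $E$ is constant. Multiplying $(u,v)$ by a constant near $1$ gives $2\int K=\int U$, whence $E=-\ac_S/3$.
\end{proof}

Extended to an even function of period $2$, the path $x$ belongs to $\Lambda^*$. This loop is the Schubart orbit. By \eqref{ab} and \eqref{uv},
\begin{equation}\label{acc}
\ddot u=-\frac{m+1}{u^2}+\frac1{v^2}-\frac1{s^2},\qquad \ddot v=-\frac{m+1}{v^2}+\frac1{u^2}-\frac1{s^2}.
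\end{equation}

\begin{proof}[Proof of Theorem \ref{thm 1}(a)]
If $b$ or $c$ vanishes somewhere, then \eqref{g} gives a time $t_0$ with $c(t_0)=b(t_0+1)=0$. Lemma \ref{unfold}, applied on $[t_0,t_0+1]$, gives the claim.

Suppose now that $a$ vanishes somewhere and $c$ does not. We use Gordon's theorem \cite{Go}: if a $T$-periodic $H^1$ loop $\gamma$ in $\cc$ passes through $0$ or has nonzero degree, then
$$\int_0^T\Big(\frac{|\dot\gamma|^2}2+\frac M{|\gamma|}\Big)dt\ge G_T:=\frac32(2\pi M)^{2/3}T^{1/3}.$$
Equality holds for the rectilinear Kepler orbit with one collision per period, whose kinetic and potential terms contribute $G_T/3$ and $2G_T/3$.

The bound applies to $a$ with $T=1$. It also applies to $c$ with $T=2$. Indeed, if $c$ has degree zero, we reflect the arc between $t_1$ and $t_2$ in the line through $c(t_1)$, $0$ and $c(t_2)$. This keeps the integral and makes the degree odd. So \eqref{KU} gives $M\ac(z)\ge G_1+mG_2$.

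For comparison, let $\hat u$ be the rectilinear Kepler orbit of period $2$ with $\hat u(0)=0$, and put $\hat v(t)=\hat u(1-t)$. Then $(\hat u,\hat v)\in\mm$, and
$$(\dot{\hat u}+\dot{\hat v})^2\le\dot{\hat u}^2+\dot{\hat v}^2,\qquad\frac1{\hat u+\hat v}\le\frac14\Big(\frac1{\hat u}+\frac1{\hat v}\Big).$$
Hence $M\ac_S\le G_2/3+G_2/6+mG_2$. Since $G_2/2<G_1$, we get $\ac(z)>\ac_S$.
\end{proof}

For part (b) we open the collisions of the Schubart orbit in Levi-Civita's variables. We work on $[0,1/2]$ and use $(c,z_1)$ as coordinates, so that
\begin{equation}\label{jacobi}
K=\frac\mu2|\dot c|^2+\frac\nu2|\dot z_1|^2,\qquad U=\frac m{|c|}+W,\qquad W:=\frac m{|b|}+\frac1{|a|}.
\end{equation}
Put $w=\sqrt u$ and $\tau(t)=\int_0^tu^{-1}$. The number $\tau_1=\tau(1/2)$ is finite because the action is. A prime denotes $d/d\tau=u\,d/dt$.

\begin{lm}\label{LC}
The functions $w$, $x_1$ and $\beta$ are analytic in $\tau\in[0,\tau_1]$. Moreover $w(0)=w''(0)=0$, $w'(0)>0$ and $\beta=O(\tau^3)$.
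\end{lm}

\begin{proof}
Let $H=E+W-\nu\beta^2/2$. Since $w'=w\dot u/2$, the energy relation reads $2\mu w'^2=m+w^2H$. Together with \eqref{acc} and \eqref{ab} it gives
$$w''=\frac{wH}{2\mu}+\frac{w^3}2\Big(\frac1{v^2}-\frac1{s^2}\Big),\qquad x_1'=w^2\beta,\qquad\beta'=w^2\Big(\frac m{v^2}+\frac1{s^2}\Big).$$
Here $v$ and $s$ are linear in $(w^2,x_1)$, and both are at least $v(1/2)>0$. So this is an analytic system for $(w,w',x_1,\beta)$. As $\tau\to0$ our solution tends to the point $(0,\sqrt{m/(2\mu)},x_1(0),0)$, and the claims follow.
\end{proof}

In the Kepler problem, the transversal field $u\dot u$ widens a rectilinear orbit into ellipses of the same action. For three bodies we choose the field
\begin{equation}\label{y}
y_1=v\beta,\qquad y_2=u\al,\qquad y_3=-n(y_1+y_2).
\end{equation}
We put
\begin{equation}\label{pq}
p=y_2-y_3=(1+n)u\al+nv\beta,\qquad q=y_1-y_3=nu\al+(1+n)v\beta.
\end{equation}
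Both are positive on $(0,1)$. The failure of $y$ to solve the linearized equations is measured by
\begin{equation}\label{R}
R_j=\ddot y_j+\sum_{k\ne j}m_k\frac{y_j-y_k}{|x_j-x_k|^3},\qquad j=1,2,3.
\end{equation}

\begin{lm}\label{positive}
If $m\ge1$, then $I:=\int_0^{1/2}\langle y,R\rangle\,dt$ is finite and positive.
\end{lm}

This is the only place where $m\ge1$ is needed. The proof is in the Appendix.

By \eqref{uv}, $p=u\dot u+n(v-u)\beta$. So by Lemma \ref{LC} the function
$$\eta:=\frac p{2w}=w'+\frac{n(v-u)\beta}{2w}$$
is analytic in $\tau$, with $\eta(0)>0$ and $\eta'(0)=0$. Also $\dot y_1=v'\beta/w^2+v\dot\beta$ is bounded. For small $\ep>0$ we define a curve $\hat z^\ep(\tau)$, $\tau\in[0,\tau_1]$, and a new time $t^\ep$ along it, by
\begin{equation}\label{deform}
c=(w-i\ep\eta)^2,\qquad z_1=x_1-i\ep y_1+\ep^2\eta(\tau_1)^2,\qquad dt^\ep=(u+\ep^2\eta^2)\,d\tau.
\end{equation}
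In other words $\hat z^\ep=x-i\ep y+\ep^2\xi$, where $\xi$ is the real configuration with $\xi_2-\xi_3=-\eta^2$ and $\xi_1=\eta(\tau_1)^2$. Note that $\xi_3=0$ and $\xi_1=-\xi_2$ at $\tau_1$. Let $T_\ep$ and $A_\ep$ be the duration and the action of this path in the time $t^\ep$. Then $T_\ep=1/2+O(\ep^2)$ and $A_0=\ac_S/2$.

\begin{lm}\label{expand}
$A_\ep+ET_\ep=A_0+E/2-\ep^2I/2+o(\ep^2)$.
\end{lm}

\begin{proof}
By \eqref{jacobi}, $A_\ep+ET_\ep=\int_0^{\tau_1}F_\ep\,d\tau$, where
\begin{multline*}
F_\ep=2\mu(w'^2+\ep^2\eta'^2)+m+\frac\nu2(\beta^2+\ep^2\dot y_1^2)\frac{u^2}{u+\ep^2\eta^2}\\
+(u+\ep^2\eta^2)\big(W(\hat z^\ep)+E\big).
\end{multline*}
The function $W(\hat z^\ep)$ is smooth in $(\tau,\ep)$ and even in $\ep$, and $0\le u-u^2/(u+\ep^2\eta^2)\le\ep^2\eta^2$. Hence $(F_\ep-F_0)/\ep^2$ is uniformly bounded. For $\tau>0$ it converges to a limit $\Phi(\tau)$. By dominated convergence it suffices to show that $\int_{\tau(\delta)}^{\tau_1}\Phi\,d\tau\to-I/2$ as $\delta\to0$.

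On the interval $\delta\le t\le1/2$ there is no singularity, and the coefficient of $\ep^2$ is a sum of three terms.
\begin{itemize}
\item The change of time contributes $\int(U+E-K)\,\eta^2u^{-1}dt=0$.
\item The displacement $\ep^2\xi$ contributes the first variation $\big[\langle\dot x,\xi\rangle\big]_\delta^{1/2}$.
\item The displacement $-i\ep y$ contributes
$$\frac12\int_\delta^{1/2}\Big(\langle\dot y,\dot y\rangle-\sum_{j<k}m_jm_k\frac{(y_j-y_k)^2}{|x_j-x_k|^3}\Big)dt.$$
\end{itemize}
Integrating the last term by parts, we find
$$\int_{\tau(\delta)}^{\tau_1}\Phi\,d\tau=B(1/2)-B(\delta)-\frac12\int_\delta^{1/2}\langle y,R\rangle\,dt,\qquad B:=\langle\dot x,\xi\rangle+\frac12\langle y,\dot y\rangle.$$
At $t=1/2$ we have $\langle\dot x,\xi\rangle=\beta\xi_1+\al\xi_2=0$. Also $\langle y,\dot y\rangle=0$ there, because $\langle y,y\rangle$ is invariant under $t\mapsto1-t$. So $B(1/2)=0$.

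At the other end the singular terms cancel. From $p^2=4u\eta^2$ we get $p\dot p/2=\dot u\eta^2+2\eta\eta'$, and so by \eqref{jacobi},
$$B=-\mu\dot u\eta^2+\nu\beta\xi_1+\frac\mu2p\dot p+\frac\nu2y_1\dot y_1=2\mu\eta\eta'+\nu\beta\xi_1+\frac\nu2y_1\dot y_1.$$
This tends to $0$ as $t\to0$, since $\eta'$, $\beta$ and $y_1$ do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}(b)]
The path $\hat z^\ep$ starts at a real configuration. At its end we have $x_1=-x_2$, $y_1=y_2$ and $\xi_1=-\xi_2$, so $z_1=-\bar z_2$. Multiply time by $(2T_\ep)^{-1}$ and lengths by $(2T_\ep)^{-2/3}$. The new path satisfies \eqref{ends} and defines a loop $z^\ep\in\Lambda^*$, which tends uniformly to $x$. By Lemma \ref{expand} and $E=-2A_0/3$,
\begin{align*}
\tfrac12\ac(z^\ep)=(2T_\ep)^{-1/3}A_\ep&=A_\ep+E\,(T_\ep-\tfrac12)+o(\ep^2)\\
&=\tfrac12\ac_S-\tfrac12\ep^2I+o(\ep^2).
\end{align*}
By Lemma \ref{positive}, $\ac(z^\ep)<\ac_S$ for small $\ep$.

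For small $\ep$ the sides of $z^\ep$ satisfy $\Re a>0$ at all times, so $a$ has degree zero. By \eqref{deform}, $c(0)<0<b(0)=c(1)$. As $p,q>0$, we have $\Im c<0<\Im b$ on $(0,1/2]$. Since $c(1-t)=\bar b(t)$, it follows that $\Im c<0$ on $(0,1)$. By \eqref{h}, $c$ never vanishes and has degree one, and by \eqref{g} the same is true of $b$. Finally $a(0)>0>c(0)$, which is the stated order.
\end{proof}

\section{Minimizers with both symmetries}\label{sec add}

Up to relabeling, reflection and scaling, the problem of \cite{KOXY} is to minimize $\ac$ on
$$\Omega=\{z\in\Lambda^*:\ z_1(0)\le z_2(0)\le z_3(0)\}.$$
No winding number is prescribed here. We show that this problem has the same solutions as ours, and we describe them.

\begin{thm}\label{thm 2}
Let $m\ge1$. The action attains its minimum on $\Omega$, and every minimizer $z$ is a collision-free solution of \eqref{newton}. After replacing $z$ by $\bar z$ if necessary, the following hold.
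\begin{enumerate}
\item[(a)] For $t\in[0,1/2]$, $z_3$ lies in the closed first quadrant and $z_2-z_1$ in the closed fourth quadrant.
\item[(b)] The three bodies are collinear only at integer times.
\item[(c)] The homology class of $z$ is $(1,0,1)$.
\end{enumerate}
Up to $z\mapsto\bar z$, $z\mapsto-z$ and $t\mapsto t+1$, these are exactly the minimizers with both symmetries in the Main Theorem.
\end{thm}

\begin{proof}
On $\Omega$ we have $c(0)\le0\le c(1)$, so $\Omega\subset\Sigma$. Also $\Omega$ is weakly closed and contains the loops $z^\ep$. The first assertion now follows as in the proof of the Main Theorem.

(a) We use the reflection argument of \cite{Sh14}, \cite{KOXY} and \cite{KY}. Put $\zeta=(b-c)/2=Mz_3/2$, and write $a=a_1+ia_2$, $\zeta=\zeta_1+i\zeta_2$, $\sigma=a_1\zeta_1+a_2\zeta_2$. Then
$$K=\frac14|\dot a|^2+\frac mM|\dot\zeta|^2,\qquad|b|^2=\frac{|a|^2}4+|\zeta|^2+\sigma,\qquad|c|^2=\frac{|a|^2}4+|\zeta|^2-\sigma.$$
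So for fixed $|a|$ and $|\zeta|$, $U$ is strictly increasing in $|\sigma|$. On $[0,1/2]$, the set $\Omega$ is described by
$$a_2(0)=\zeta_2(0)=a_2(1/2)=\zeta_1(1/2)=0,\qquad0\le a_1(0)\le2\zeta_1(0).$$
Replace $(a_1,a_2,\zeta_1,\zeta_2)$ by $(|a_1|,-|a_2|,|\zeta_1|,|\zeta_2|)$. This preserves $\Omega$ and $K$, and does not increase $|\sigma|$. The new path is thus also a minimizer. Both paths are analytic, so none of the four functions changes sign. Since $a_1(0),\zeta_1(0)>0$, we have $a_1,\zeta_1>0$ almost everywhere. Equality of the two actions then forces $a_2\zeta_2\le0$, which proves (a).

(b) By (a), $D:=a_1\zeta_2-a_2\zeta_1$ is a sum of two nonnegative terms on $[0,1/2]$. As $D(1-t)=D(t)=-D(-t)$, it suffices to show that $D>0$ on $(0,1/2]$. The pairs $(a_1,\zeta_1)$ and $(a_2,\zeta_2)$ solve the same linear second order system, one of whose equations is
\begin{equation}\label{zeta}
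\ddot\zeta=-\frac M2\big(|b|^{-3}+|c|^{-3}\big)\zeta+\frac M4\big(|c|^{-3}-|b|^{-3}\big)a.
\end{equation}
Moreover the set $\zeta=\dot\zeta=0$ is invariant under \eqref{newton}. So if one of the pairs $(a_1,\zeta_1)$, $(a_2,\zeta_2)$, $(\zeta_1,\zeta_2)$ vanishes at some time together with its derivative, it vanishes identically. For the first and third this contradicts $\zeta_1(0)>0$. For the second it would make $c$ real, and $c(0)<0<c(1)$ would give a collision.

If $D(t_0)=0$ with $0<t_0<1/2$, then one of these three pairs vanishes at $t_0$, because $a\ne0$. By (a) its derivative vanishes too, which is impossible.

If $D(1/2)=0$, then $\zeta(1/2)=0$. By symmetry $\dot\zeta_2(1/2)=0$, so $\dot\zeta_1(1/2)<0$. Just before $t=1/2$ we then have $\sigma>0$, that is $|c|<|b|$, and \eqref{zeta} gives $\ddot\zeta_2\le0$. As $\zeta_2\ge0$ has a double zero at $1/2$, it vanishes on this interval. By \eqref{zeta} so does $a_2$, which is again impossible.

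(c) By (a) and the symmetries, $\Re a\ge0$ at all times, so $a$ has degree zero. On $[0,1]$ the ratio $c/a=1/2-\zeta/a$ goes from the negative to the positive real axis, and $\Im(c/a)=-D/|a|^2<0$ in between. Hence $c$ and $b$ have degree one.

Conversely, a collision-free loop in $\Lambda^*$ of class $(1,0,1)$ has $c(0)c(1)<0$. The maps $z\mapsto-z$ and $t\mapsto t+1$ then allow us to arrange $a(0)>0>c(0)$, which puts it in $\Omega$. With (c), this proves the last assertion.
\end{proof}

For equal masses and period $4$, the arXiv version of \cite{KOXY} reports that the action over a quarter period is about $3.43$ for the Schubart orbit and about $3.46$ for the Broucke--H\'enon orbit. These values point against Theorem \ref{thm 2}. The following bound, which is independent of Lemmas \ref{positive} and \ref{expand}, shows that the first value is too small.

\begin{prop}
For $m=1$ we have $\ac_S>5.51$. Hence the Schubart orbit of period $4$ has action $2^{-2/3}\ac_S>3.47$ over a quarter period.
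\end{prop}

\begin{proof}
Let $f(t)=t^{-2/3}+1/4$, and put
$$P(t)=\int_t^1(f^2+1)=3t^{-1/3}-\frac7{16}-\frac32t^{1/3}-\frac{17}{16}t,\qquad Q(t)=P(1-t).$$
For $m=1$ we have $K=\al^2+\al\beta+\beta^2$. By convexity and \eqref{uv}, for every $\lambda>0$,
$$K\ge\lambda^2(P\dot u-Q\dot v)-\lambda^4(P^2+PQ+Q^2).$$
Integrate by parts; the boundary terms vanish because $u=O(t^{2/3})$. Then use $\lambda^2f^2u+1/u\ge2\lambda f$, the corresponding inequality for $v$, and $\lambda^2s+1/s\ge2\lambda$. As $\int_0^1f=13/4$, we obtain
$$\ac_S\ge15\lambda-\lambda^4\int_0^1(2P^2+PQ)\,dt.$$
The integrals are finite sums of Beta functions: $\int P^2=14.9704\ldots$ and $\int PQ=1.9685\ldots$. So $\ac_S\ge15\lambda-31.91\lambda^4$, and $\lambda=0.49$ gives the claim.
\end{proof}

\section{Appendix}

We prove Lemma \ref{positive}. Throughout, $0<t\le1/2$, so that $u\le v$. Put
$$r=\frac us,\qquad\rho=1-r,\qquad N=v\dot u-u\dot v=(v+ns)\al+(u+ns)\beta,$$
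where the last equality comes from \eqref{uv}. Then $\dot r=N/s^2>0$. So $r$ increases from $0$ to $1/2$ and can serve as the variable of integration, with $dt/s^2=dr/N$. Define
$$\vp(r)=\frac1r-\frac{21}4+2r,\qquad J_\pm=\int_0^{1/2}\vp^\pm(r)\,\frac{dr}N.$$
We first bound $I$ in terms of $J_\pm$, and then estimate $N$ from both sides.

\begin{lm}\label{reduce}
The integral $I$ converges, and $I\ge m\big((1+n)J_+-2nJ_-\big)$.
\end{lm}

\begin{proof}
By \eqref{ab}, $2\dot u\dot\al+u\ddot\al=-2N/s^3$. With \eqref{acc} this gives
$$\ddot y_2=\al\Big(-\frac{m+1}{u^2}+\frac1{v^2}-\frac1{s^2}\Big)-\frac{2N}{s^3}.$$
Add $mp/u^3=(m+1)\al/u^2+v\beta/u^3$ and $(y_2-y_1)/s^3$ to get $R_2$. The symmetry $t\mapsto1-t$ then gives $R_1$. The result is
$$R_2=v\Pi-\frac{2N}{s^3},\quad R_1=u\Pi-\frac{2N}{s^3},\quad\Pi:=\al\Big(\frac1{v^3}-\frac1{s^3}\Big)+\beta\Big(\frac1{u^3}-\frac1{s^3}\Big)>0.$$
Since $\sum_jm_jR_j=0$,
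$$\langle y,R\rangle=pR_2+qR_1=(pv+qu)\Pi-2(p+q)N/s^3.$$
By Lemma \ref{LC} this is $O(\tau^{-2})$, while $dt=O(\tau^2)\,d\tau$. So $I$ converges. By \eqref{pq},
$$pv+qu=u(v+ns)\al+v(u+ns)\beta\ge uN,\qquad p+q=(1+2n)(u\al+v\beta).$$
Therefore
\begin{align*}
\langle y,R\rangle&\ge\dot r\Big[\al\Big(\frac r{\rho^3}-(3+4n)r\Big)+\beta\Big(\frac1{r^2}-r-(2+4n)\rho\Big)\Big]\\
&=-\al\,\frac{df_1}{dt}-\beta\,\frac{df_2}{dt},
\end{align*}
where
$$f_1=\Big(\frac32+2n\Big)r^2-\frac{r^2}{2\rho^2},\qquad f_2=\frac1r-\frac74+\frac{r^2}2-(1+2n)\rho^2.$$
We integrate by parts. At $t=1/2$ we have $\al=\beta$ and $f_1+f_2=0$. Near $t=0$ we have $\al f_1=O(\tau^3)$ and $\beta f_2=O(\tau)$. So there are no boundary terms, and \eqref{ab} gives
$$I\ge m\int_0^{1/2}\Psi\,\frac{dr}N,\qquad\Psi=f_2\,(\rho^{-2}+n)-f_1\,(r^{-2}+n).$$
Expanding in $n$, we find $\Psi=\psi_0+n\psi_1+2n(1-n)(r^2+\rho^2)$, with
$$\psi_0=\frac1r+\frac1{4\rho^2}-2,\qquad\psi_1=\frac1r-\frac{35}4+6r\rho+\frac{r^2}{2\rho^2}.$$
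On $(0,1/2]$ we have $\psi_0\ge1/r-7/4\ge\vp^+$. Since $(1+2r^2)\rho^{-2}\ge1+2r+5r^2$, we also have
$$\frac{\psi_0+\psi_1}2\ge\frac1r-\frac{21}4+\frac{13}4r-\frac{19}8r^2\ge\vp.$$
As $n\le1$, it follows that
\[\Psi\ge(1-n)\psi_0+n(\psi_0+\psi_1)\ge(1+n)\vp^+-2n\vp^-.\qedhere\]
\end{proof}

Let $s_1$ and $N_1$ be the values of $s$ and $N$ at $t=1/2$, and put $\ell=\sqrt{2(m+1)s_1}$.

\begin{lm}\label{Nbounds}
We have
$$N_1\le N\le\frac\ell{\sqrt{r\rho}},\qquad N_1\ge\frac{(1+2n)\ell^2}4\int_0^{1/2}(1+\rho^{-2})\,\frac{dr}N.$$
\end{lm}

\begin{proof}
By \eqref{acc} and $u\le v$,
$$\dot N=-(m+1)\Big(\frac v{u^2}-\frac u{v^2}\Big)-\Big(\frac1u-\frac1v\Big)-\frac{v-u}{s^2}\le0,$$
so $N\ge N_1$.

The quadratic form $\mathcal Q(u,v)=mu^2+mv^2+(u+v)^2$ has determinant $mM$. Gram's determinant therefore gives $mMN^2\le\mathcal Q(u,v)\,\mathcal Q(\dot u,\dot v)$. Here $\mathcal Q(\dot u,\dot v)=2MK<2MU$, because $E<0$. Thus
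$$N^2\le2U\,(u^2+v^2+ns^2)=\frac{2s}{r\rho}(m+r\rho)(1+n-2r\rho)\le\frac{2(m+1)s}{r\rho},$$
where the last step uses $1+n\le2m$. Also $s\le s_1$, since $\dot s=\al-\beta$ is decreasing and vanishes at $t=1/2$. This gives the upper bound.

Finally $N_1=(1+2n)s_1\beta(1/2)$, and by \eqref{ab} and $m\ge1$,
\[\beta(1/2)=\int_0^{1/2}(m\rho^{-2}+1)\,\frac{dr}N\ge\frac{m+1}2\int_0^{1/2}(1+\rho^{-2})\,\frac{dr}N.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{positive}]
The function $\vp$ is decreasing on $(0,1/2]$, with $\vp(0.2)=0.15$ and $\vp(0.21)<0$. By Lemma \ref{Nbounds} and $\sqrt\rho\ge1-r$,
\begin{equation}\label{Jplus}
\ell J_+\ge\int_0^{1/5}\vp\,\sqrt r\,(1-r)\,dr=\frac1{\sqrt5}\Big(2-\frac56+\frac{29}{250}-\frac4{875}\Big)>0.57.
\end{equation}

We bound $J_-$ in two ways. First,
$$\int_0^{1/2}\vp^-\,dr\le-\int_{1/5}^{1/2}\vp\,dr+0.15\cdot0.01=1.3665-\log\frac52<0.451.$$
Since $N\ge N_1$, this gives
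\begin{equation}\label{J1}
J_-\le0.451/N_1.
\end{equation}
Second, completing the square in $1/r$ gives $-\vp/r\le(21/8)^2-2<4.9$. The tangent line of $\rho^{-2}$ at $r=2/5$ gives $1+\rho^{-2}\ge(2+250r)/27\ge9.4\,r$ on $(0,1/2]$. Hence $\vp^-\le\frac{49}{94}(1+\rho^{-2})$, and by Lemma \ref{Nbounds},
\begin{equation}\label{J2}
J_-\le\frac{49}{94}\cdot\frac{4N_1}{(1+2n)\ell^2}.
\end{equation}
In the product of \eqref{J1} and \eqref{J2}, $N_1$ cancels. Since $\big(2n/(1+n)\big)^2\le n$ and $n/(1+2n)\le1/3$, we obtain
$$\Big(\frac{2n}{1+n}\,\ell J_-\Big)^2\le\frac43\cdot0.451\cdot\frac{49}{94}<0.56^2.$$
Together with \eqref{Jplus}, this shows that $(1+n)J_+>2nJ_-$. By Lemma \ref{reduce}, $I>0$.
\end{proof}

\end{document}
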